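\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[text={425pt,665pt},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\tF}{\widetilde F}
\newcommand{\tG}{\widetilde G}
\newcommand{\bG}{\overline G}
\newcommand{\lZ}{\underline Z}
\newcommand{\uZ}{\overline Z}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Quadratic Hamilton--Jacobi operators are not single-valued]
{Quadratic Hamilton--Jacobi operators are not single-valued
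below the H\"older exponent $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct one function $u$ that is a viscosity solution of
$u_t+|D_xu|^2-|D_yu|^2=c$ in a cylinder of $\R^{1+4}$ for every
$c\in[-1,1]$. On the whole space, the same $u$ solves the equation with
right-hand side $f+c$, for a fixed continuous $f$ and every $c\in[-1,1]$.
It is H\"older continuous with every exponent below $1/2$. This threshold is
sharp: above it, a viscosity solution determines the right-hand side for
every Hamiltonian whose gradient grows at most linearly. The same failure,
with the same threshold, occurs for linear transport by an incompressible
planar flow.
\end{abstract}
\maketitle

\section{Introduction}

Points of $\R^5$ are written $(t,x,y)\in\R\times\R^2\times\R^2$, and $B_1^4$
is the unit ball in the variables $(x,y)$. Our main result is as follows.

\begin{thm}\label{thm:main}
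There is a nowhere differentiable function $u$, which belongs to
$C^\alpha_{\rm loc}(\R^5)$ for every $\alpha<1/2$, with the following
properties.
\begin{enumerate}
\item[(i)] For every $c\in[-1,1]$, $u$ is a viscosity solution of
\begin{equation}\label{eq:main}
u_t+|D_xu|^2-|D_yu|^2=c\qquad\text{in }\R\times B_1^4.
\end{equation}
\item[(ii)] There is $f\in C(\R^5)$ such that, for every $c\in[-1,1]$, $u$
is a viscosity solution of
\begin{equation}\label{eq:global}
u_t+|D_xu|^2-|D_yu|^2=f+c\qquad\text{in }\R^5.
\end{equation}
\end{enumerate}
\end{thm}

The theory of viscosity solutions \cite{CL83} gives a meaning to the equation
$H(Du)=f$ for continuous $u$ without defining its left-hand side. It is
therefore not clear that $H$ and $u$ determine the continuous function $f$.
When they do, the operator $u\mapsto H(Du)$ is called single-valued. This is
the case in dimension one, for uniformly continuous or convex $H$
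\cite{Evans84,Frankowska86}, and for weakly coercive $H$ \cite{NS96}. The
general question is recorded in the \emph{User's Guide}
\cite[Remark~2.5]{CIL92}.

Tran and Yu \cite{TY26} recently gave a counterexample in the unit ball of
$\R^4$. They construct a continuous function whose upper and lower test
gradients lie in two disjoint closed sets, and then take for $H$ a smooth
function separating these sets. The Hamiltonian is thus fitted to the
solution, and the construction gives no control on the growth of $DH$ or on
the modulus of continuity of $u$. On the whole space, their example requires
a Hamiltonian depending on the position. This leaves open whether the
phenomenon concerns the equations that one meets in practice, and how much
regularity is needed to exclude it.

Theorem~\ref{thm:main} shows that it occurs for the Isaacs equation of the
simplest linear-quadratic differential game, whose Hamiltonian is
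\[
|p|^2-|q|^2=\max_{a\in\R^2}\min_{b\in\R^2}
\left(a\cdot p+b\cdot q-\tfrac14|a|^2+\tfrac14|b|^2\right).
\]
Part (ii) answers the global form of the question negatively, with an
autonomous polynomial Hamiltonian of degree two. The regularity in
Theorem~\ref{thm:main} is optimal up to the endpoint, as a standard doubling
of variables shows.

\begin{thm}\label{thm:rigid}
Let $\Om\subset\R^n$ be open, and let $H:\Om\times\R^n\to\R$ satisfy
\begin{equation}\label{eq:growth}
|H(z,p)-H(z',p')|\le C(1+|p|+|p'|)\bigl(|p-p'|+|z-z'|^{1/2}\bigr).
\end{equation}
Let $f,g\in C(\Om)$ and $u\in C^\alpha_{\rm loc}(\Om)$ with
$1/2<\alpha\le1$. If $u$ is a viscosity subsolution of $H(z,Du)=f$ and a
viscosity supersolution of $H(z,Du)=g$, then $g\le f$. In particular, if $u$
solves both equations, then $f=g$.
\end{thm}

Together, the two theorems give a dichotomy like the one in Onsager's
conjecture for the Euler equations \cite{Isett18}, with critical exponent
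$1/2$. If the coefficients may be H\"older continuous, then even linear
operators fail to be single-valued.

\begin{thm}\label{thm:linear}
There are $F:\R\times\R^2\to\R$ and a bounded divergence-free field
$G:\R\times\R^2\to\R^2$, both in $C^\alpha_{\rm loc}$ for every
$\alpha<1/2$, such that $F$ is a viscosity solution of
\begin{equation}\label{eq:linear}
F_t+G(t,x)\cdot DF=c\qquad\text{in }\R\times\R^2
\end{equation}
for every $c\in[-2,2]$.
\end{thm}

By Theorem~\ref{thm:rigid}, applied on balls, this is impossible when
$F,G\in C^\alpha_{\rm loc}$ with $\alpha>1/2$.

\subsection{Settings}
A continuous $u$ is a viscosity subsolution of $H(z,Du)=f$ if
$H(z,D\varphi(z))\le f(z)$ whenever $\varphi\in C^1$ and $u-\varphi$ has a
local maximum at $z$. For supersolutions, one uses local minima and the
opposite inequality, and a solution is both. It suffices to consider strict
extrema.

For functions of $(t,x)\in\R\times\R^2$, $D$ is the derivative in $x$ and
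$\|\cdot\|$ is the supremum norm. Matrices carry the operator norm. The
\emph{acceleration} of a smooth field $G$ is
\[
\cA[G]=G_t+(DG)G.
\]
We say that a locally Lipschitz function $\Phi$ \emph{climbs at rate $c$
along $v\in\R^2$} at the point $(t,x)$ if
\[
\Phi(t-h,x-hv)\ge\Phi(t,x)+ch-o(h)\qquad\text{as }h\downarrow0.
\]
The segment may be replaced by any $C^1$ curve with velocity $v$ at time $t$.
Hence this property can be checked in smooth time-dependent coordinates.
For the use of directional derivatives in the viscosity theory, see
\cite{LS85}.

Let $F$ be locally Lipschitz, $G$ smooth, and $\mu=\mu(t)>0$. We call $(F,G)$
a \emph{$(c,\mu)$-pair} if, at every $(t,x)$, there are $v^+,v^-\in\R^2$ such
that
\[
|v^\pm-G(t,x)|\le\mu(t)
\qquad\text{and}\qquad
\pm F\text{ climbs at rate $c$ along }v^\pm.
\]

\subsection{Ideas of the construction}
For a $(2,\mu)$-pair, the inequalities
\[
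F_t+G\cdot DF\le-2+\mu|DF|,\qquad F_t+G\cdot DF\ge2-\mu|DF|
\]
hold in the viscosity sense. A steep linear function is an example. Our task
is to send $\mu$ to zero while $F$ and $G$ converge.

To reduce $\mu$, we superimpose on $F$ a fine pattern of parallel ridges and
valleys. On its steep sides, a very small relative velocity is enough to
climb or descend. The ridges must sink as time increases, and the valleys must
rise, so the pattern has to be replenished. A shear flow does this. It moves
neighboring ridges in opposite directions, so that one of them brings in
higher values of $F$, and likewise one of two neighboring valleys brings in
lower values. We then replace the pattern by a transversal one, whose ridges
grow out of the higher old ridges and whose valleys grow out of the lower old
valleys, and repeat.

To reach an autonomous equation, we set $U=F(t,x)+y\cdot G(t,x)$. Then
$D_yU=G$, and formally
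\[
U_t+D_xU\cdot D_yU=F_t+G\cdot DF+y\cdot\cA[G].
\]
So the accelerations must converge, and we also need $\mu|DG|\to0$. This is
possible because the shear, which makes $DG$ large, and the change of pattern,
which needs a larger $\mu$, take place at different times.

The use of ridges and valleys, and of auxiliary variables in which the
solution is affine, comes from \cite{TY26}, where the lift is
$F(x)+x\cdot y$. Mollifying the coarse flow and following it over short time
intervals is standard in convex integration \cite{BDIS15,Isett18}.
Alternating shears on many scales appear in the study of anomalous
dissipation \cite{CCS23,AV25}; as in \cite{AV25}, ours are placed in the
Lagrangian coordinates of the coarser flow. That a flow can enhance a small
relative speed is familiar from the G-equation \cite{XY10,CNS11}. We use no
results from these papers.

\subsection*{Organization of the paper}
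Section~\ref{sec:lift} reduces Theorems~\ref{thm:main} and \ref{thm:linear}
to the existence of a sequence of planar pairs. Section~\ref{sec:pairs}
constructs this sequence and ends with the proofs of the three theorems.

\section{From planar pairs to a quadratic Hamiltonian}\label{sec:lift}

\begin{lem}\label{lem:lift}
Let $(F_k,G_k)$ be $(2,\mu_k)$-pairs. Suppose that $F_k\to F$, $G_k\to G$ and
$\cA[G_k]\to A$ locally uniformly, and that
\begin{equation}\label{eq:small}
\bigl\|\mu_k(1+|DG_k|)\bigr\|\to0.
\end{equation}
Then, for every $c\in[-2,2]$, $F$ is a viscosity solution of
\eqref{eq:linear}, and
\[
U(t,x,y)=F(t,x)+y\cdot G(t,x)
\]
is a viscosity solution of
\begin{equation}\label{eq:U}
U_t+D_xU\cdot D_yU=y\cdot A(t,x)+c\qquad\text{in }\R^5.
\end{equation}
In particular, $U$ is nowhere differentiable.
\end{lem}

\begin{proof}
Let $U-\varphi$ have a strict local maximum at $(t,x,y)$, and set
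$U_k=F_k+y\cdot G_k$. Then $U_k-\varphi$ has local maxima at points
$(t_k,x_k,y_k)\to(t,x,y)$, where $D_y\varphi=G_k$. Let $v=v^+$ be the velocity
for $F_k$ at $(t_k,x_k)$. Comparing the increments of $\varphi$ and $U_k$
along $(t_k-h,x_k-hv,y_k)$ gives
\[
\varphi_t+v\cdot D_x\varphi\le-2+y_k\cdot\bigl(\partial_tG_k+(DG_k)v\bigr).
\]
Since $|v-G_k|\le\mu_k$, we obtain, at $(t_k,x_k,y_k)$,
\[
\varphi_t+D_y\varphi\cdot D_x\varphi
\le-2+y_k\cdot\cA[G_k]+\mu_k\bigl(|D_x\varphi|+|y_k||DG_k|\bigr).
\]
By \eqref{eq:small}, in the limit
$\varphi_t+D_x\varphi\cdot D_y\varphi\le y\cdot A-2$ at $(t,x,y)$. At a strict
local minimum we use $v^-$, and get
$\varphi_t+D_x\varphi\cdot D_y\varphi\ge y\cdot A+2$. This proves
\eqref{eq:U}. The same argument without the variable $y$ proves
\eqref{eq:linear}. At a point of differentiability of $U$, \eqref{eq:U} would
hold classically for all $c\in[-2,2]$, which is absurd.
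\end{proof}

\section{Construction of the planar pairs}\label{sec:pairs}

\subsection{One step of the construction}
Fix $\delta=10^{-3}$. Let $c\in[2,3]$, $\ep\in(0,1]$, $\theta>0$, $\rho\ge1$
and $M>0$ satisfy
\[
\Gamma:=\ep\theta M\ge1.
\]
A triple $(F,G,\tau)$ is \emph{admissible with parameters
$(c,\ep,\theta,\rho,M)$} if:
\begin{enumerate}
\item[(A1)] $\tau\in C^\infty(\R)$, $\theta\le\tau\le\rho\theta$ and
$|\tau'|\le\delta$;
\item[(A2)] $G$ is smooth, bounded and divergence-free, and
$|DG(t,x)|\le\delta/\tau(t)$;
\item[(A3)] $(F,G)$ is a $(c,\ep\tau)$-pair, and every $F(t,\cdot)$ is
$M$-Lipschitz.
\end{enumerate}
Thus $\tau(t)$ is a time over which the flow of $G$ causes little distortion.
Fix a smooth probability density $\chi$ supported in the unit disk. To an
admissible triple we associate the mollification
\[
\cM\Phi(t,x)=\int\Phi\bigl(t,x-\ep\tau(t)^2\zeta\bigr)\chi(\zeta)\,d\zeta.
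\]

\begin{lem}\label{lem:step}
There is an absolute constant $K\ge2$ with the following property. Let
$(F,G,\tau)$ be admissible with parameters $(c,\ep,\theta,\rho,M)$, and let
$\lambda\ge K\rho$ satisfy $c-2\Gamma/\lambda\ge2$. Then there is an
admissible triple $(\tF,\tG,\widetilde\tau)$ with parameters
\begin{equation}\label{eq:param}
\Bigl(c-\frac{2\Gamma}{\lambda},\ \frac\ep2,\
\frac{\theta}{K\rho\lambda},\ K\rho,\ K^2\rho^2\lambda M\Bigr)
\end{equation}
such that
\begin{equation}\label{eq:close}
\|\tF-F\|\le K\rho^2\Gamma\theta,\qquad
\|\tG-G\|\le K\rho\theta,\qquad
\|\cA[\tG]-\cM\cA[G]\|\le K\ep.
\end{equation}
\end{lem}

\begin{proof}
The frequency and the amplitude of the new pattern are
\[
N=\frac{60\lambda}{\ep\theta^2},\qquad
a=LM\ep(\rho\theta)^2=L\rho^2\Gamma\theta.
\]
Here $L\ge40$ is a large absolute constant. The letter $C$ denotes absolute
constants that do not depend on $L$ or $K$. We choose $L$ first and $K$
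afterwards.

\medskip
\noindent{\bf Step 1 (The coarse flow).}
Set $\bG=\cM G$ and $r=\ep\tau^2$. The field $\bG$ is smooth, bounded and
divergence-free, and
\begin{equation}\label{eq:Gbar}
|\bG-G|\le\ep\tau,\qquad |D\bG|\le\frac\delta\tau,\qquad
|D^2\bG|\le\frac C{\ep\tau^3}.
\end{equation}
Differentiation under the integral gives
\[
\cA[\bG]-\cM\cA[G]
=\int DG(t,x-r\zeta)\bigl[\bG(t,x)-G(t,x-r\zeta)-r'\zeta\bigr]
\chi(\zeta)\,d\zeta.
\]
The bracket has norm at most $4\delta\ep\tau$. Hence
\begin{equation}\label{eq:comm}
\|\cA[\bG]-\cM\cA[G]\|\le\ep.
\end{equation}

The map $t\mapsto t+\tau(t)$ is an increasing bijection of $\R$. We may
therefore define, for all $j\in\Z$,
\[
t_0=0,\qquad T_j=\tau(t_j),\qquad t_{j+1}=t_j+T_j,\qquad
\sigma_j=10\ep T_j^2.
\]
The intervals $I_j=[t_j,t_{j+1}]$ cover $\R$, and
$|\tau-T_j|\le\delta T_j$ on $I_j$. We will often use
\begin{equation}\label{eq:scales}
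T_j\le a/L,\qquad M\sigma_j\le10a/L,\qquad N\sigma_j\ge1,\qquad
\sigma_{j+1}\le1.01\,\sigma_j.
\end{equation}
Let $X_j(t,z)$ be the flow of $\bG$ with $X_j(t_j,z)=z$. It preserves area.
By \eqref{eq:Gbar} and Gronwall's inequality, for $t\in I_j$,
\begin{equation}\label{eq:flow}
|(DX_j)^{\pm1}-I|\le2\delta,\qquad
|\partial_tDX_j|\le C/T_j,\qquad |D^2X_j|\le C/\sigma_j.
\end{equation}

We claim that, for $t\in I_j$ and $z\in\R^2$, there are $z^+,z^-$ with
\begin{equation}\label{eq:back}
|z^\pm-z|\le0.3\,\sigma_j,\qquad
\pm\bigl(F(t_j,z^\pm)-F(t,X_j(t,z))\bigr)\ge c(t-t_j).
\end{equation}
Put $\widehat F(s,\zeta)=F(s,X_j(s,\zeta))$. By (A3), \eqref{eq:Gbar} and
\eqref{eq:flow}, at every point with $t_j<s\le t_{j+1}$, each of
$\pm\widehat F$ climbs at rate $c$ along a velocity of norm less than
$3\ep T_j$. Fix a sign and $c'<c$. The set of
$(s,\zeta)\in[t_j,t]\times\R^2$ such that
\[
|\zeta-z|\le3\ep T_j(t-s),\qquad
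\pm\bigl(\widehat F(s,\zeta)-\widehat F(t,z)\bigr)\ge c'(t-s)
\]
is compact and nonempty. From any of its points with $s>t_j$, climbing leads
to another of its points with smaller $s$. So the set contains a point with
$s=t_j$. Letting $c'\uparrow c$ proves \eqref{eq:back}. Using both signs, we
also get
\begin{equation}\label{eq:drift}
|F(t,X_j(t,z))-F(t_j,z)|\le M\sigma_j\le a\qquad\text{for }t\in I_j.
\end{equation}

\medskip
\noindent{\bf Step 2 (The patterns at the times $t_j$).}
Let $n_j=e_1$ for even $j$ and $n_j=e_2$ for odd $j$. Define
\begin{gather*}
Q_j=\{\ell\in\R^2:|\ell\cdot n_j|\le3\sigma_j,\
|\ell\cdot n_{j+1}|\le2\sigma_j\},\\
E_j^+(x)=\max_{\ell\in Q_j}F(t_j,x+\ell)+a,\qquad
E_j^-(x)=\min_{\ell\in Q_j}F(t_j,x+\ell)-a,
\end{gather*}
and write $E_j^\pm=m_j\pm a_j$. The functions $E_j^\pm$, $m_j$, $a_j$ are
$M$-Lipschitz. Since $|\ell|\le4\sigma_j$ on $Q_j$, \eqref{eq:scales} gives
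\begin{equation}\label{eq:ma}
|m_j-F(t_j,\cdot)|\le a,\qquad a\le a_j\le2a.
\end{equation}
Let $w(s)=1-2\dist(s,2\Z)$. It equals $1$ at the even integers and $-1$ at the
odd ones. The new function will coincide at time $t_j$ with
\[
W_j(x)=m_j(x)+a_j(x)\,w(Nn_j\cdot x),
\]
whose ridges have height $E_j^+$ and whose valleys have height $E_j^-$.

Set $Y_j=X_j(t_{j+1},\cdot)$. We claim that
\begin{equation}\label{eq:env}
\begin{aligned}
E_{j+1}^+(Y_j(z))+cT_j&\le\max_\pm E_j^+(z\pm2\sigma_jn_{j+1}),\\
E_{j+1}^-(Y_j(z))-cT_j&\ge\min_\pm E_j^-(z\pm2\sigma_jn_{j+1}).
\end{aligned}
\end{equation}
Let $\ell\in Q_{j+1}$. Then $|\ell|\le4\sigma_j$, and by \eqref{eq:flow} the
point $Y_j^{-1}(Y_j(z)+\ell)$ is within $8\delta\sigma_j$ of $z+\ell$.
Applying \eqref{eq:back} to this point, we find $z^+$ with
\[
|z^+-z-\ell|\le\sigma_j/2,\qquad
F(t_j,z^+)\ge F(t_{j+1},Y_j(z)+\ell)+cT_j.
\]
As $n_{j+2}=n_j$, we have $|(z^+-z)\cdot n_j|\le3\sigma_j$ and
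$|(z^+-z)\cdot n_{j+1}|\le4\sigma_j$. Thus $z^+$ lies in one of the two
rectangles $z\pm2\sigma_jn_{j+1}+Q_j$. This proves the first inequality, and
the second follows by using $z^-$.

From now on we work in one interval $I_j$. After translating time and, if
necessary, exchanging the coordinates, we assume that $t_j=0$ and $n_j=e_1$.
We write $T,\sigma,X,Y$ for $T_j,\sigma_j,X_j,Y_j$, and use the Lagrangian
coordinate $z$ given by $x=X(t,z)$.

\medskip
\noindent{\bf Step 3 (The new field).}
Fix a smooth nondecreasing $\beta$ with $\beta=0$ on $(-\infty,1/8]$ and
$\beta=1$ on $[3/8,\infty)$. Let $\gamma(s)=\cos(\pi s/2)+\sin(\pi s/2)$. This
function is $4$-periodic, and
\[
\gamma(0)=\gamma(1)=1,\qquad\gamma(2)=\gamma(3)=-1.
\]
Define the shear
\[
S_t(z)=z+q(t,z_1)e_2,\qquad q(t,z_1)=2\sigma\beta(t/T)\gamma(Nz_1),
\]
and let $\tG$ be the velocity field of the area-preserving maps
$X(t,S_t(\cdot))$:
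\[
\tG(t,X(t,z))=\bG(t,X(t,z))+q_t(t,z_1)\,\partial_2X(t,z).
\]
We have $\tG=\bG$ near $t=0$ and on $[3T/8,T]$. Hence the pieces form a smooth
divergence-free field on $\R\times\R^2$. Moreover,
\[
|q_t|+N^{-1}|\partial_1q_t|\le C\ep T\beta'(t/T),\qquad
|q_{tt}|\le C\ep,\qquad|\partial_1q|\le C\sigma N.
\]
In particular, $\|\tG-G\|\le C\ep\rho\theta$. Differentiating
$t\mapsto X(t,S_t(\zeta))$ twice, we find
\[
\cA[\tG]-\cA[\bG]
=q_{tt}\,\partial_2X+2q_t\,\partial_t\partial_2X+q_t^2\,\partial_2^2X.
\]
By \eqref{eq:flow}, each term is at most $C\ep$ in norm. With
\eqref{eq:comm}, this proves the last two bounds in \eqref{eq:close}.

By \eqref{eq:Gbar}, \eqref{eq:flow} and $N\sigma\ge1$, there is an absolute
constant $C_1$ such that
\[
|D\tG|\le\frac\delta\theta+C\ep TN\beta'(t/T)\le\frac{\delta}{\widetilde\tau(t)},
\qquad\text{where}\quad
\widetilde\tau(t):=\frac{\theta}{\lambda\,(1+C_1\rho\,\beta'(t/T))}.
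\]
The function $\widetilde\tau$ is smooth on $\R$, and
\begin{equation}\label{eq:newtau}
\frac\theta{C\rho\lambda}\le\widetilde\tau\le\frac\theta\lambda,\qquad
|\widetilde\tau'|\le\frac{C\rho}\lambda,\qquad
\widetilde\tau=\frac\theta\lambda\ \text{ on }[T/2,T].
\end{equation}
For $K$ large, (A1) and (A2) follow with the parameters \eqref{eq:param}.

\medskip
\noindent{\bf Step 4 (Shearing the pattern).}
Note that $M/(N\theta)=\Gamma/(60\lambda)$. Set
\[
\eta=\frac{32M}N,\qquad c_1=c-\frac\eta\theta\in[2,3],\qquad
v_0=\frac6{aN}.
\]
For $0\le t\le T$, define
\begin{align*}
P(t,z)&=W_j(S_t^{-1}(z))-c_1t\,w(Nz_1),\\
Z(t,z)&=W_{j+1}(Y(z))+c_1(T-t)\,w(Ne_2\cdot Y(z)).
\end{align*}
These are the old and the new pattern. By \eqref{eq:scales},
\eqref{eq:drift} and \eqref{eq:ma},
\begin{equation}\label{eq:PZ}
|P(t,z)-F(0,z)|\le5a,\qquad|Z(t,z)-F(0,z)|\le5a.
\end{equation}
On the first half of the interval, we set
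\[
\tF(t,X(t,z))=P(t,z),\qquad0\le t\le T/2.
\]
In particular, $\tF(0,\cdot)=W_j$.

Let $0<t\le T/2$ and $z\in\R^2$. If $w(Nz_1)=1$, let $\omega=0$. Otherwise let
$\omega=\pm v_0$, with a sign for which $w(N(z_1+h\omega))$ increases for
small $h>0$. We call this the \emph{uphill choice} at $z_1$. Consider the
curve
\[
h\mapsto\bigl(t-h,\ z-hq_t(t,z_1)e_2+h\omega e_1\bigr).
\]
Along it, the point $\zeta=S_t^{-1}(z)$ has initial velocity
$\omega(e_1-\partial_1q\,e_2)$, of norm at most $C\sigma N|\omega|$. Since
$P=m_j(\zeta)+(a_j(\zeta)-c_1t)w(Nz_1)$, the function $P$ increases with $h$
at a rate at least
\begin{equation}\label{eq:rate}
c_1w(Nz_1)+2N(a-3T)|\omega|-CM\sigma N|\omega|
\ge c_1w(Nz_1)+aN|\omega|\ge c_1.
\end{equation}
The first inequality holds by \eqref{eq:scales} if $L$ is large. The second
holds because either $w(Nz_1)=1$ or $aN|\omega|=6\ge2c_1$.

In the variable $x$, this means that $\tF$ climbs at rate $c_1$ along
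$v=\tG-\omega\partial_1X$. By \eqref{eq:newtau} and $a\ge L\rho\theta$,
\[
|v-\tG|\le2v_0\le\frac{\ep\theta}{5L\rho\lambda}\le\frac\ep2\,\widetilde\tau(t)
\]
for $L$ large. Replacing $w$ by $-w$ in the choice of $\omega$ gives the same
conclusion for $-\tF$.

\medskip
\noindent{\bf Step 5 (Changing the pattern).}
On $[T/2,T]$, we have $\tG=\bG$, and $S_t$ does not depend on $t$. We use the
coordinates $\xi=(z_1,e_2\cdot Y(z))$. The derivative of $z\mapsto\xi$ is
within $2\delta$ of the identity, so this map is a diffeomorphism of $\R^2$.
In these coordinates,
\begin{equation}\label{eq:xi}
\begin{aligned}
P&=p_0(\xi)+\bigl(p_1(\xi)-c_1t\bigr)w(N\xi_1),\\
Z&=s_0(\xi)+\bigl(s_1(\xi)+c_1(T-t)\bigr)w(N\xi_2).
\end{aligned}
\end{equation}
Here $p_1$ and $s_1$ take values in $[a,2a]$, and $s_0,s_1$ are
$2M$-Lipschitz. The functions $p_0,p_1$ are $CM\sigma N$-Lipschitz in
$\xi_1$. They are $2M$-Lipschitz in $\xi_2$, because $S_t$ is a translation on
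each line $\{z_1=\text{const}\}$.

For $i=0,1,2,3$, let $d_i=\dist(N\xi_1,i+4\Z)\in[0,2]$. The ridges of $P$ are
the sets $\{d_0=0\}$ and $\{d_2=0\}$, and its valleys are $\{d_1=0\}$ and
$\{d_3=0\}$. We compare their heights with those of $Z$ by means of
\[
\Delta_i=
\begin{cases}
E_j^+(z-2\sigma\gamma(i)e_2)-E_{j+1}^+(Y(z))-c_1T,\qquad&i=0,2,\\
E_{j+1}^-(Y(z))-E_j^-(z-2\sigma\gamma(i)e_2)-c_1T,\qquad&i=1,3.
\end{cases}
\]
Where $d_i=0$ with $i$ even, $P=E_j^+(z-2\sigma\gamma(i)e_2)-c_1t$, while
$Z\le E_{j+1}^+(Y(z))+c_1(T-t)$ everywhere. Odd $i$ is symmetric. Thus
\begin{equation}\label{eq:source}
(-1)^i(P-Z)\ge\Delta_i\qquad\text{where }d_i=0.
\end{equation}
By \eqref{eq:env} and $(c-c_1)T\ge\eta$, at every point,
\begin{equation}\label{eq:margin}
\max\{\Delta_0,\Delta_2\}\ge\eta,\qquad\max\{\Delta_1,\Delta_3\}\ge\eta.
\end{equation}
Set
\[
R_i=d_i+4\Bigl(1-\frac{\Delta_i}\eta\Bigr)_+,\qquad
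R^+=\min\{R_0,R_2\},\qquad R^-=\min\{R_1,R_3\}.
\]
Each $\Delta_i$ is $4M$-Lipschitz in $\xi$, so $R_i-d_i$ is $N/2$-Lipschitz.
By \eqref{eq:margin}, $0\le R^\pm\le2$.

Let $b(t)=6t/T-4$, and define
\[
\lZ=Z-10a\,(R^+-b(t))_+,\qquad\uZ=Z+10a\,(R^--b(t))_+.
\]
For $T/2\le t\le T$, we confine $P$ to the interval $[\lZ,\uZ]$:
\begin{equation}\label{eq:clamp}
\tF=\max\bigl\{\lZ,\min\{P,\uZ\}\bigr\}
=\min\bigl\{\uZ,\max\{P,\lZ\}\bigr\}.
\end{equation}
At $t=T/2$ we have $b=-1$, so $\tF=P$ by \eqref{eq:PZ}. At $t=T$ we have
$b=2$, so $\tF=Z$; in the variable $x$, this says that
$\tF(T,\cdot)=W_{j+1}$. The pieces therefore form a locally Lipschitz function
on $\R\times\R^2$.

Since $\tF$ always lies between $P$ and $Z$, \eqref{eq:drift} and
\eqref{eq:PZ} give $\|\tF-F\|\le6a$. The Lipschitz constant of $\tF(t,\cdot)$
is at most $CaN=60CL\rho^2\lambda M$. For $K$ large, we obtain the first bound
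in \eqref{eq:close} and the Lipschitz bound in (A3).

\medskip
\noindent{\bf Step 6 (Climbing during the change).}
Fix $T/2<t\le T$ and $\xi\in\R^2$. We move along
$h\mapsto(t-h,\xi+h\omega)$, where $\omega\in\R^2$ and $\omega_2$ is the uphill
choice at $\xi_2$. The computation \eqref{eq:rate}, applied to \eqref{eq:xi},
shows that $Z$ increases at a rate at least $c_1-4M|\omega_1|$. If $\omega_1$
is the uphill choice at $\xi_1$, it also shows that $P$ increases at a rate at
least $c_1-4M|\omega_2|$. Put $v_1=13/(NT)$, and note that $v_0\le1/(NT)$ by
\eqref{eq:scales}. We choose $\omega_1$ according to two cases.

\smallskip
\emph{Case 1: $P\ge\lZ$ at $(t,\xi)$.}
We have $\tF\ge\min\{P,\uZ\}$ everywhere, with equality at $(t,\xi)$. Let
$\omega_1$ be the uphill choice. As $R^-$ is $2N$-Lipschitz, the increment of
$R^--b$ is at least
\[
\Bigl(\frac6T-4Nv_0\Bigr)h\ge0.
\]
So $\uZ$ increases at least as fast as $Z$. Both $P$ and $\uZ$, and hence
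$\tF$, increase at a rate at least $c_1-4Mv_0$.

\smallskip
\emph{Case 2: $P<\lZ$ at $(t,\xi)$.}
We have $\tF\ge\lZ$ everywhere, with equality at $(t,\xi)$. Choose
$i\in\{0,2\}$ with $R_i(\xi)=R^+(\xi)$. Since $R_i(\xi)\le2$, we have
$\Delta_i(\xi)>0$. Since $P<\lZ\le Z$ at $(t,\xi)$, \eqref{eq:source} forces
$d_i(\xi)>0$. We can thus take $\omega_1=\pm v_1$ so that $d_i$ decreases at
rate $Nv_1$. For small $h$, the increment of $R_i-b$, and therefore that of
$R^+-b$, is at most
\[
\Bigl(-Nv_1+\frac N2(v_1+v_0)+\frac6T\Bigr)h\le0.
\]
So $\lZ$ increases at least as fast as $Z$, and $\tF$ increases at a rate at
least $c_1-4Mv_1$.

\smallskip
In both cases, the rate is at least
\[
c_1-4Mv_1\ge c-\frac{84M}{N\theta}\ge c-\frac{2\Gamma}\lambda.
\]
The curves $\{\xi=\text{const}\}$ are trajectories of $\tG$. Hence the
corresponding velocity $v$ in the variable $x$ satisfies
\[
|v-\tG|\le2|\omega|\le\frac{28}{N\theta}\le\frac{\ep\theta}{2\lambda}
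=\frac\ep2\,\widetilde\tau(t).
\]
Finally, the second formula in \eqref{eq:clamp} reads
$-\tF=\max\{-\uZ,\min\{-P,-\lZ\}\}$. This is the first formula with
$(P,Z,R^+,R^-)$ replaced by $(-P,-Z,R^-,R^+)$. The same argument, with $-w$ in
place of $w$ and $i\in\{1,3\}$, therefore applies to $-\tF$. Together with
Step~4, this covers every time in $(t_j,t_{j+1}]$ and proves (A3). The new
value of $\Gamma$ is $K\rho\Gamma/2\ge1$, as required.
\end{proof}

\subsection{The iteration}

\begin{prop}\label{prop:planar}
There are pairs $(F_k,G_k)$ satisfying the hypotheses of Lemma~\ref{lem:lift}
whose limits have the following properties: $\|A\|\le1$, $G$ is
divergence-free, and, for a constant $M_0$, the functions $F-M_0x_1$ and $G$
are bounded and $\alpha$-H\"older continuous on $\R\times\R^2$ for every
$\alpha<1/2$.
\end{prop}

\begin{proof}
\noindent{\bf Step 1 (Choice of the parameters).}
Start with
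\[
F_0=M_0x_1,\qquad G_0=0,\qquad\tau_0=1,\qquad
\ep_0=\frac1{2K},\qquad M_0=6K.
\]
Using $v^\pm=\mp\ep_0e_1$, we see that this triple is admissible with
parameters $(3,\ep_0,1,1,M_0)$, and $\Gamma_0=3$. Apply Lemma~\ref{lem:step}
repeatedly, with
\[
\lambda_k=2^{k+2}K\rho_k\Gamma_k.
\]
Then $2\Gamma_k/\lambda_k\le2^{-k-1}$, so $c_k\ge2$ for all $k$ and the
iteration never stops. We have
\[
\ep_k=2^{-k}\ep_0,\qquad\rho_k=K^k,\qquad
\Gamma_{k+1}=\tfrac12K^{k+1}\Gamma_k,\qquad
\frac{\theta_k}{\theta_{k+1}}=K^{k+1}\lambda_k.
\]
Consequently, $\log\Gamma_k$ and $\log(\theta_k/\theta_{k+1})$ are asymptotic
to $\frac12k^2\log K$, while $\log(1/\theta_k)$ is asymptotic to
$\frac16k^3\log K$. Thus
\begin{equation}\label{eq:sub}
\rho_k,\quad\Gamma_k,\quad1/\ep_k,\quad\theta_k/\theta_{k+1}
\qquad\text{are all }\theta_k^{-o(1)}.
\end{equation}
Each $(F_k,G_k)$ is a $(2,\mu_k)$-pair with $\mu_k=\ep_k\tau_k$. Since
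$\tau_k\le\rho_k\theta_k\le1$ and $\tau_k|DG_k|\le\delta$, condition
\eqref{eq:small} holds.

\medskip
\noindent{\bf Step 2 (H\"older estimates).}
By \eqref{eq:close} and \eqref{eq:sub},
\[
\|F_{k+1}-F_k\|+\|G_{k+1}-G_k\|\le\theta_k^{1-o(1)}.
\]
In particular, the $G_k$ are uniformly bounded. Write $A_k=\cA[G_k]$.
Mollification does not increase the supremum norm, so \eqref{eq:close} gives
$\|A_k\|\le K\sum_l\ep_l=1$. Hence $|DG_k|+|\partial_tG_k|\le C/\theta_k$. At
a point of differentiability of $F_k$, the climbing conditions imply
\[
\partial_tF_k+v^+\cdot DF_k\le0\le\partial_tF_k+v^-\cdot DF_k,
\]
so that $|\partial_tF_k|\le CM_k=C\Gamma_k/(\ep_k\theta_k)$. Here $C$ may
depend on $K$, but not on $k$. By \eqref{eq:sub}, the differences
$F_{k+1}-F_k$ and $G_{k+1}-G_k$ have Lipschitz constants in $(t,x)$ at most
$\theta_k^{-1-o(1)}$. By interpolation, their $C^\alpha$ norms are at most
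\[
\theta_k^{1-2\alpha-o(1)},
\]
which is summable for $\alpha<1/2$. Thus $F_k$ and $G_k$ converge uniformly,
and the limits have the stated properties.

\medskip
\noindent{\bf Step 3 (Convergence of the accelerations).}
Let $\cM_k$ be the mollification at stage $k$. By \eqref{eq:close},
\[
\|A_n-\cM_{n-1}\cdots\cM_kA_k\|\le K\sum_{l\ge k}\ep_l=2^{-k}
\qquad\text{for }n>k.
\]
At each fixed time the $\cM_l$ are convolutions, so they commute. Therefore,
for $k<l<n$,
\[
|A_n-A_l|\le2^{1-k}
+\bigl|\cM_{l-1}\cdots\cM_k\,(\cM_{n-1}\cdots\cM_lA_k-A_k)\bigr|.
\]
The operator $\cM_l$ averages over a radius at most $\ep_l$, these radii are
summable, and $A_k$ is continuous. Hence, for fixed $k$, the last term tends
to zero locally uniformly as $l,n\to\infty$. As $k$ is arbitrary, $A_n$
converges locally uniformly to a continuous $A$ with $\|A\|\le1$.
\end{proof}

\subsection{Proof of the main theorems}

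\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:linear}]
Take $F$, $G$ and $A$ from Proposition~\ref{prop:planar}.
Theorem~\ref{thm:linear} follows from Lemma~\ref{lem:lift}. With $U$ as in
that lemma, set
\[
u(t,x,y)=U\Bigl(t,\frac{x+y}2,\frac{x-y}2\Bigr),\qquad
f(t,x,y)=\frac{x-y}2\cdot A\Bigl(t,\frac{x+y}2\Bigr).
\]
This linear change of variables turns $D_xU\cdot D_yU$ into
$|D_xu|^2-|D_yu|^2$. Thus $u$ is nowhere differentiable, has the stated
regularity, and solves \eqref{eq:global} for every $c\in[-2,2]$. This proves
(ii). In $\R\times B_1^4$ we have $|f|\le1$, so $f-2\le c\le f+2$ there for
every $c\in[-1,1]$. Since $u$ is a subsolution with right-hand side $f-2$ and
a supersolution with right-hand side $f+2$, (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $B=\overline{B(z_0,R)}\subset\Om$, and let $\Lambda>0$ bound the
$C^\alpha$ seminorm of $u$ on $B$. For $0<r<\min\{1,R/2\}$, let $(z,z')$
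maximize
\[
u(z)-u(z')-\Lambda r^{\alpha-2}|z-z'|^2-4\Lambda r^\alpha R^{-2}|z-z_0|^2
\]
over $B\times B$. The maximum is nonnegative. This gives first $|z-z'|\le r$
and then $|z-z_0|\le R/2$, so both points are interior. The viscosity
inequalities apply at $z'$ and at $z$ with the gradients
\[
p'=2\Lambda r^{\alpha-2}(z-z'),\qquad p=p'+8\Lambda r^\alpha R^{-2}(z-z_0).
\]
By \eqref{eq:growth}, with $C$ independent of $r$,
\[
\min_Bg-\max_Bf\le H(z',p')-H(z,p)\le Cr^{\alpha-1}\bigl(r^\alpha+r^{1/2}\bigr).
\]
Letting $r\to0$ and then $R\to0$, we obtain $g(z_0)\le f(z_0)$.
\end{proof}

\begin{rem}
The scaling $U(t,Rx,y/R)$ preserves the operator in \eqref{eq:U}, so $B_1^4$
can be replaced by any bounded open set. After adding inactive variables and
changing coordinates linearly, Theorem~\ref{thm:main} holds for $u_t+Q(Du)$
whenever the quadratic form $Q$ has at least two positive and two negative
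squares. With one more variable $s$, the function $V=U+s$ solves \eqref{eq:U}
with $V_tV_s$ in place of $U_t$. Hence the theorem also holds for the
stationary operator $|D_xu|^2-|D_yu|^2$ on $\R^3\times\R^3$.
\end{rem}

\begin{rem}
The functions $u$ and $f$ in \eqref{eq:global} grow at most linearly. For
$|\kappa|\le1$, the functions $u+\kappa t$ all solve
$v_t+|D_xv|^2-|D_yv|^2=f$ in $(0,\infty)\times\R^4$ with the same initial
data. So this Cauchy problem has a continuum of viscosity solutions, any two
of which differ at every point with $t>0$.
\end{rem}

\begin{rem}
Our arguments do not decide the endpoint $\alpha=1/2$, nor the case of
indefinite forms $Q$ with only one positive or only one negative square. We
also do not know whether $f$ can be taken constant in \eqref{eq:global}.
\end{rem}

\end{document}
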